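\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Chaos Phenotypes of the 2D Euler Flow]{Chaos Phenotypes of the 2D Euler Flow:\\ Sensitive Dependence without Heteroclinics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37, 76; Secondary 35, 30}

\begin{abstract}
We study recurrence and sensitive dependence on initial data for the 2D Euler
equation on a torus. The heteroclinics conjecture of Lan and Li is false. In fact,
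every orbit that leaves a nondegenerate shear tends to infinity in $H^3$, because
the vorticities isovortical to the shear carry a strict Lyapunov function.
Sensitive dependence holds at every nonzero solution, with an algebraic rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chaotic orbit is recognized by two phenotypes. It keeps coming back near its
starting point (recurrence), and nearby orbits are eventually driven away from it
(sensitive dependence on initial data). Li's survey \cite{Li08} sets out a program for
finding both in fluids on a 2-torus. The program rests on a recurrence theorem
\cite{Li09a} and on the heteroclinics conjecture of Lan and Li \cite{LL08}, which is
meant to supply the separatrix near which chaos is created.

The conjecture joins every unstable fixed point of the 2D Euler flow to its negative.
The evidence for it comes from Galerkin truncations at the shear $\cos x_1$. Lin and
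Zeng \cite{LZ13} have since constructed local unstable manifolds for the Euler
equation, but the global fate of these manifolds seems to have remained unknown. We
disprove the conjecture at $\cos x_1$ itself (Theorem \ref{T1}). Our main result goes
further: \emph{along any orbit that leaves a nondegenerate shear, the $H^3$ norm of the
vorticity tends to infinity} (Theorem \ref{T2}). Such a shear therefore lies on no
homoclinic loop and on no heteroclinic cycle. The reason is a strict Lyapunov function,
defined when the level curves of the vorticity go around the torus. For steady flows in
a channel, it is known that laminar streamlines force a shear \cite{HN17} \cite{DN24}.
Theorem \ref{T3} is a time-dependent counterpart of this rigidity.

Non-returning solutions were first found on an annulus by Nadirashvili \cite{Nad91}
\cite{Li09b}, and \cite{Li08} attributes them mainly to the boundary. Later constructions
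of wandering neighborhoods \cite{DEJ24} \cite{EFN26} use the differential rotation
near a stable flow. The Lyapunov function needs no boundary, stability or smallness.
It yields an $L^2$-dense set of smooth vorticities that never return in $H^3$, although
not an open set. It also shows that explicit data such as $\cos(x_1+\e\sin\alpha x_2)$
escape to infinity in both time directions, for every $\e\neq0$.

Koch \cite{Koc02} showed that growth of the gradient of the particle map causes
instability in strong norms. Near stable flows this growth is linear \cite{DEJ24}.
For arbitrary data on the torus, the best result known to us is due to Alazard and
Said \cite{AS26}. They prove that the gradient is unbounded for every nonzero solution,
and that the $H^\ell$ norm of the vorticity is generically unbounded. These theorems carry no rate.
We obtain the rates $t^{1/3}$ and $t^{\ell/3}$. For the particle map we also obtain the optimal
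linear rate, unless the solution accumulates on parallel flows (Theorems \ref{T4} and \ref{T5}).

Our starting identity is a version, for a single line field, of the rotation virial
discovered in \cite{AS26}. The new step is to apply it to the level curves of the
vorticity, which turns a Lagrangian quantity into a function on the phase space, and
then to estimate that function. The rates come from a periodic form of the
quasiconformal rotation estimates of Astala, Iwaniec, Prause and Saksman \cite{AIPS15}.

Section 2 treats the heteroclinics conjecture. Section 3 contains the winding
identity, and section 4 the Lyapunov function. In section 5, we prove the main result
and discuss recurrence. Section 6 is on sensitive dependence, and section 7 lists open
problems.

\section{Heteroclinics Conjecture}

Let $\T=\R^2/(2\pi\mathbb{Z}\times L\mathbb{Z})$, where $L=2\pi/\alpha$ is arbitrary.
The 2D Euler equation is
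\begin{equation}
\pa_t\Om+u\cdot\na\Om=0,\qquad u=(-\pa_2\Psi,\pa_1\Psi),\qquad \Delta\Psi=\Om ,
\label{E}
\end{equation}
with $\Psi$ periodic. The phase space $H^\ell$ ($\ell\ge3$) consists of vorticities of
mean zero, with norm $\|(-\Delta)^{\ell/2}\Om\|_{L^2}$. It is classical that the
evolution operator $F^t$ is globally defined and continuous on $H^\ell$, and is
bounded on bounded sets for bounded times. We write $\Om(t)=F^t\Om_0$. The particle map
$X_t$ is an area-preserving $C^2$ diffeomorphism, and $\Om(t)\circ X_t=\Om_0$. We lift
it to $\R^2$ and to the cylinder $\C=\R\times(\R/L\mathbb{Z})$, with $X_0$ the identity.

A \emph{shear} is a vorticity $S(x_1)$ of mean zero. It is a fixed point of
(\ref{E}). We call it \emph{nondegenerate} if it is smooth and $S''\ne0$ wherever
$S'=0$. The conjecture of \cite{LL08} \cite{Li08} is the following.
\begin{itemize}
\item If a fixed point $\Om$ has an unstable eigenvalue, then $\Om$ and $-\Om$ are
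joined by a pair of heteroclinic cycles in $H^\ell$ ($\ell\ge3$).
\end{itemize}
The model case is $2\cos x_1$, which has an unstable eigenvalue for
$\alpha\in(0.5,0.8469)$ \cite{Li05}. Here $\Om$ and $-\Om$ have the same energy and the
same distribution of vorticity, so the usual invariants do not separate them.

\begin{theorem}\label{T1}
Let $\Om(t)$ be an $H^3$ solution and let $S_1,S_2$ be continuous shears. For all
$s,t,a\in\R$,
\begin{equation}
|S_1(a)-S_2(a)|\le\max_{x_1=a}|\Om(s)-S_1|+\max_{x_1=a}|\Om(t)-S_2| .
\label{sep}
\end{equation}
Hence no orbit accumulates on two different shears, either uniformly or in
$H^\sigma$ with $\sigma>1/2$. In particular, the heteroclinics conjecture is false.
\end{theorem}

This leaves open homoclinic orbits, and connections to other invariant sets. The
next theorem excludes them all.

\begin{theorem}[Escape Theorem]\label{T2}
Let $S$ be a nondegenerate shear, and let $\Om(t)\not\equiv S$ be an $H^3$ solution.
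Suppose that for some $t_n\to-\infty$, the sequence $\Om(t_n)$ is bounded in $H^3$ and
converges to $S$ in $L^2$. Then $\|\Om(t)\|_{H^3}\to\infty$ as $t\to+\infty$. Moreover,
\begin{equation}
\big|\{t\ge0:\ \|\Om(t)\|_{H^3}\le M\}\big|\le CM^k\qquad\text{for all }M\ge1,
\label{time}
\end{equation}
where $k$ is an absolute constant and $C$ depends on the solution.
\end{theorem}

Theorem \ref{T2} is proved in section 5. Theorem \ref{T1} follows from the classical
intersection property of exact area-preserving maps, in the following form.
If $E\subset\C$ differs from $\{x_1<0\}$ by a bounded set, put
\[
\A(E)=\int_\C\big(1_E-1_{\{x_1<0\}}\big)\,dx .
\]
A \emph{label} is a continuous function $y:\C\to\R$ such that $y-x_1$ is periodic and
$\A(\{y<a\})=La$ for all $a$. For example, $x_1$ is a label. Every label is uniformly
distributed modulo $2\pi$ on $\T$. A \emph{loop} is a simple closed $C^1$ curve going
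once around $\C$.

\begin{lemma}\label{label}
If $y$ is a label, so are $y\circ X_t$ and $y\circ X_t^{-1}$. If a level set
$\{y=a\}$ of a label is a loop, then it meets the circle $\{x_1=a\}$.
\end{lemma}

\begin{proof}
Since $X_t$ preserves area, $\A(X_tE)-\A(E)$ does not depend on $E$. For
$E=\{x_1<0\}$ it equals $\oint x_1\,dx_2$ over the curve $X_t(\pa E)$. The time
derivative of this integral is
\[
\oint (u_1\,dx_2-u_2\,dx_1)=-\oint d\Psi=0 .
\]
So $X_t$ preserves $\A$, which gives the first claim. If $\{y=a\}$ is a loop, then
$\{y<a\}$ is the region on its left. If the loop missed the circle, one of the sets
$\{y<a\}$, $\{x_1<a\}$ would contain the other, with a difference of positive area.
This is impossible, since $\A$ is the same for both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply the lemma to $y=x_1\circ X_s\circ X_t^{-1}$. It gives a particle that lies on
the circle $\{x_1=a\}$ both at time $s$ and at time $t$. Its vorticity is the same at
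the two times, and (\ref{sep}) follows. For $\sigma>1/2$, use
$\int\max_{x_2}|f|^2dx_1\le C\|f\|_{H^\sigma}^2$.
\end{proof}

\begin{remark}
Theorem 3.1 of \cite{Li08} derives the conjecture for $S=\Gamma\cos x_1$ from the
hypothesis that the unstable manifold meets
$\Sigma=\{\Om:\Om(x_1,x_2+L/2)=-\Om(x)\}$. This hypothesis never holds. If
$\Om_0\in\Sigma$, uniqueness gives $\Om(-t,x)=-\Om(t,x_1,x_2+L/2)$. Then (\ref{sep}), with
$s=-t$ and $S_2=-S_1=S$, gives $\|\Om(t)-S\|_{L^\infty}\ge|\Gamma|$ for all $t$.
\end{remark}

\section{Winding Identity}

Let $\xi_0$ be a measurable vector field on $\T$, nonzero almost everywhere. The flow
carries it to $\xi_t=(\na X_t)\xi_0$. Denote by $\theta_t(x)$ the angle through which
the vector attached to the particle $x$ has turned since time $0$.

\begin{lemma}\label{wind}
For every $H^3$ solution,
\[
\frac{d}{dt}\int_{\T}\Om_0\,\theta_t\,dx=\int_{\T}\frac{|\dot\xi_t|^2}{|\xi_t|^2}\,dx .
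\]
\end{lemma}

\begin{proof}
We have $\dot\xi=A\xi$ with $A=\na u(t,X_t)$. In the positive orthonormal frame whose
first vector is $\xi/|\xi|$, write
$A=\left(\begin{smallmatrix}p&q\\ r&-p\end{smallmatrix}\right)$. Then $\dot\theta=r$,
$\Om_0=r-q$ and $|\dot\xi|^2/|\xi|^2=p^2+r^2$. Therefore
\[
\Om_0\dot\theta=(p^2+r^2)+(-p^2-qr)=\frac{|\dot\xi|^2}{|\xi|^2}+\det A .
\]
The last term integrates to zero, since $X_t$ preserves area and $u$ is periodic.
\end{proof}

Averaging over all constant unit vectors $\xi_0$ replaces $\theta_t$ by the polar angle
of $\na X_t$. This gives the monotone quantity of \cite{AS26}.

\section{Lyapunov Function}

Fix a nondegenerate shear $S$, and let $Z\subset\R$ be its set of critical points. We
say that $\Om\in H^3$ is \emph{laminar with profile} $S$ if there is a label $y$ such that
\begin{enumerate}
\item $\Om=S(y)$,
\item for each $a\notin Z$, the set $\ga_a=\{y=a\}$ is a loop on which $\na\Om\ne0$.
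\end{enumerate}
By Lemma \ref{label}, the Euler flow preserves this class, with the label
$y\circ X_t^{-1}$. The class contains the smooth vorticities isovortical to $S$, up to a
translation of the profile. Indeed, let $\phi$ be a smooth area-preserving
diffeomorphism with $\phi-x$ periodic. Then $\A(\{\phi_1<a\})-La$ is independent of $a$,
so $\phi_1$ differs from a label by a constant, and $S(\phi_1)$ is laminar.

Near each $\ga_a$ the label is $C^1$, and $\na\Om=S'(y)\na y$. By the coarea formula,
\begin{equation}
dx=d\mu_a\,da,\qquad d\mu_a=\frac{ds}{|\na y|},\qquad \mu_a(\ga_a)=L
\quad\text{for a.e. }a\in[0,2\pi),
\label{coarea}
\end{equation}
where $ds$ is arc length.

We need a canonical real-valued angle for the tangent of a loop. Hopf's secant map
\cite{Hop35} provides one. Lift the loop to a regular injective curve $\ga:\R\to\R^2$
with $\ga(r+1)=\ga(r)+Le_2$. The direction of $\ga(r')-\ga(r)$ is continuous on the
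half-plane $r\le r'$, and equals the unit tangent $\tau$ on the diagonal. So it has a
unique continuous angle $\vartheta(r,r')$, measured counterclockwise from $e_2$, with
$\vartheta(r,r+1)=0$. Put $\Theta=\vartheta(r,r)$. Then $\Theta$ is periodic in $r$, and it
varies continuously under $C^1$ deformations of the loop.

The angle $\Theta$ also vanishes somewhere on the loop. Let $x_1$ be maximal at $\ga(r)$. The
secants leaving this point lie in the closed left half-plane, so
$\vartheta(r,\cdot)\in[0,\pi]$. The secants arriving at it lie in the closed right
half-plane, so $\vartheta(\cdot,r)\in[-\pi,0]$. Hence $\Theta=0$ there.

Applying this to the loops $\ga_a$ defines $\tau$ and $\Theta$ almost everywhere on $\T$. Set
\[
W(\Om)=\int_{\T}\Om\,\Theta\,dx,\qquad D(\Om)=\int_{\T}|\tau\cdot\na u|^2dx .
\]
In the next two lemmas, $\Om$ is laminar with profile $S$, $M\ge1$ and
$\|\Om\|_{H^3}\le M$. The constants $c,C$ depend only on $S$ and $L$. We put
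$d(x)=\operatorname{dist}(y(x),Z)$. Note that $|S'(y)|\ge cd$, $\|\na\Om\|_{L^\infty}\le CM$,
and $|\{d\le\dl\}|\le C\dl$.

The level curves may spiral near the critical levels, where $\na\Om$ is small. The
first lemma shows that little winding can be hidden there.

\begin{lemma}\label{crit}
For all $\dl>0$, $\displaystyle\int_{\{d\le\dl\}}|\Theta|\,dx\le CM^2\dl^{1/4}$. In particular,
$\|\Theta\|_{L^1}\le CM^2$.
\end{lemma}

\begin{proof}
Where $d>0$, the angle $\Theta$ is locally an argument of $\na\Om$ plus a constant, so it
is locally in $H^1$. Hence it is absolutely continuous on almost every $\ga_a$, with
\[
\frac{d\Theta}{ds}=\pm\frac{\Om_{\tau\tau}}{|S'(a)|\,|\na y|},\qquad
\Om_{\tau\tau}=\na^2\Om(\tau,\tau),
\]
and the sign is constant along the loop. Since $\Theta$ is periodic and has a zero,
$\sup_{\ga_a}|\Theta|$ is bounded by the integral of the positive part of $d\Theta/ds$, and
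also by that of the negative part. By (\ref{coarea}), for any interval $I$ of levels
and for \emph{either} choice of sign,
\begin{equation}
\int_{\{y\in I\}}|\Theta|\,dx\le L\int_{\{y\in I\}}\frac{(\pm\Om_{\tau\tau})_+}{|S'(y)|}\,dx .
\label{tc}
\end{equation}
For any fixed $\dl_0>0$, the region $\{d\ge\dl_0\}$ thus contributes at most $CM$.

Near a local maximum $a_0$ of $S$ we bound $(\Om_{\tau\tau})_+$, by an argument in the spirit of
Glaeser's inequality \cite{Gla63}. Local minima are treated in the same way, with the other sign. Let $G$ be
the Hardy--Littlewood maximal function of $|\na^3\Om|$ over radii at most $1$, so that
$\|G\|_{L^2}\le CM$. For almost every $x$ and all $|h|=r\le1$,
\begin{equation}
|\Om(x+h)+\Om(x-h)-2\Om(x)-\na^2\Om(x)(h,h)|\le Cr^3G(x).
\label{taylor}
\end{equation}
To see this, let $P_r$ be the quadratic polynomial whose derivatives of order at most two
have the same means as those of $\Om$ over the disc $B_r(x)$. The Poincar\'e inequality and the
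embedding $W^{3,1}\subset C^0$ give $|\Om-P_r|\le Cr^3G(x)$ on the disc. Summing over
dyadic radii gives $|\na^2P_r-\na^2\Om(x)|\le CrG(x)$ at Lebesgue points.

By nondegeneracy we can fix $\dl_0\le1$ so that $a_0$ is the only critical point in
$[a_0-2\dl_0,a_0+2\dl_0]$, and $S(a)-S(a_0\pm2\dl_0)\ge c$ whenever $|a-a_0|\le\dl_0$. Suppose
$|y(x)-a_0|=d\le\dl_0$. If $r_0=c'/M$ with $c'$ small, then $y$ cannot reach
$a_0\pm2\dl_0$ on $B_{r_0}(x)$. On this disc, therefore,
$\Om\le S(a_0)\le\Om(x)+Cd^2$. Taking $h=r\tau$ in (\ref{taylor}) gives
$\Om_{\tau\tau}\le C(d^2r^{-2}+rG)$ for $r\le r_0$. With $r=r_0d^{3/4}$, we get
\[
\frac{(\Om_{\tau\tau})_+}{|S'(y)|}\le C\big(M^2d^{-1/2}+M^{-1}d^{-1/4}G\big).
\]
Since $y$ is uniformly distributed, $\int_{\{d\le\dl\}}d^{-1/2}dx\le C\dl^{1/2}$. The lemma
follows from (\ref{tc}) and the Cauchy--Schwarz inequality.
\end{proof}

The second lemma is an inequality of \L ojasiewicz type. We have not tried to optimize
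the exponents.

\begin{lemma}\label{loj}
Let $\e=\|\Om-S\|_{C^1}$. Then
\[
\e\le CM\,D(\Om)^{1/72},\qquad |W(\Om)|\le CM^2\e^{1/8}.
\]
\end{lemma}

\begin{proof}
On $\ga_a$ we have $\oint(u_1dx_2-u_2dx_1)=0$, $\oint dx_2=L$ and $\oint dx_1=0$. So for
any point $p\in\ga_a$,
\[
L|u_1(p)|=\Big|\oint\big(u_1(p)-u_1\big)dx_2-\big(u_2(p)-u_2\big)dx_1\Big|
\le\oint ds\ \oint|\tau\cdot\na u|\,ds .
\]
Now $ds=|\na y|\,d\mu_a\le CM|S'(a)|^{-1}d\mu_a$. Multiplying by $S'(a)^2$ and
integrating in $a$, we obtain
\[
\int_{\T}S'(y)^2|u_1|\,dx\le CM^2D^{1/2}.
\]
The velocity is bounded by $C$, because $|\Om|\le\max|S|$. Splitting the torus at $d=\dl$
gives $\|u_1\|_{L^2}^2\le C(\dl+\dl^{-2}M^2D^{1/2})$ for all $\dl>0$. Hence
$\|u_1\|_{L^2}\le CM^{1/3}D^{1/12}$. Since $\pa_2\Om=-\Delta u_1$ and
$\|u_1\|_{H^4}\le CM$, interpolation gives $\|\pa_2\Om\|_{L^2}\le CM^{2/3}D^{1/24}$.

By Lemma \ref{label}, $\Om-S$ has a zero on each circle $\{x_1=a\}$ with $a\notin Z$. So
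$\|\Om-S\|_{L^2}\le L\|\pa_2\Om\|_{L^2}$. The first claim now follows from Agmon's inequality
$\|f\|_{C^1}\le C\|f\|_{L^2}^{1/3}\|f\|_{H^3}^{2/3}$.

For the second claim, Lemma \ref{crit} lets us assume $0<\e\le1$. Put $\dl=K\sqrt\e$ with
$K$ a large constant, and let $\operatorname{dist}(a,Z)\ge\dl$. Then $|S'|\ge c\dl$ on
$[a-\dl/2,a+\dl/2]$, so $|S(a\pm\dl/2)-S(a)|>\e$. The loop $\ga_a$ meets $\{x_1=a\}$, and
$|S(x_1)-S(a)|\le\e$ on it. It therefore stays in the strip $|x_1-a|<\dl/2$. There
$|\pa_1\Om|\ge c\dl/2$ and $|\pa_2\Om|\le\e$, so $|\tan\Theta|\le C\sqrt\e$. Since $\Theta$ is
continuous and has a zero on the loop, $|\Theta|\le C\sqrt\e$ on $\ga_a$. Combining this with Lemma
\ref{crit} gives $|W|\le C\sqrt\e+CM^2\e^{1/8}$.
\end{proof}

\begin{theorem}[Lyapunov Function Theorem]\label{T3}
Let $\Om_0\ne S$ be laminar with profile $S$. Then
\[
\frac{d}{dt}W(\Om(t))=D(\Om(t))>0\qquad\text{for all }t,
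\]
and the following hold.
\begin{enumerate}
\item If $W(\Om_0)\ge0$, then $\|\Om(t)\|_{H^3}\to\infty$ as $t\to+\infty$, and (\ref{time})
holds. If $W(\Om_0)\le0$, the same is true in backward time.
\item If $|t_n|\to\infty$ and $\Om(t_n)$ is bounded in $H^3$, then $\Om(t_n)\to S$ in $C^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\xi_0=\tau$ in Lemma \ref{wind}. The level curves are material, so $\xi_t$ is a
positive multiple of $\tau(t,X_t)$. The angle $\Theta(t,X_t(x))$ is continuous in $t$, so
\[
\theta_t=\Theta(t,X_t)-\Theta(0,\cdot).
\]
This gives $W'=D$. If $D$ vanished at some time, Lemma \ref{loj} would give $\Om=S$ at
that time, hence at all times. By the symmetry $\Om(t)\mapsto-\Om(-t)$, it is enough to prove
(1) and (2) in forward time.

(1) We have $W\ge W_1:=W(\Om(1))>0$ for $t\ge1$. Whenever $\|\Om(t)\|_{H^3}\le M$, Lemma
\ref{loj} gives $W'\ge cM^{-k}W^{576}$ with $k=1224$. Therefore
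\[
cM^{-k}\,\big|\{t\ge1:\|\Om(t)\|_{H^3}\le M\}\big|\le\int_1^\infty\frac{W'}{W^{576}}\,dt\le W_1^{-575},
\]
which proves (\ref{time}). If $\Om(t_n)$ were bounded for some $t_n\to+\infty$, the solution
would be uniformly bounded on the intervals $[t_n,t_n+1]$. This contradicts (\ref{time}).

(2) By (1), $W<0$ for all time. So $D$ is integrable on $[0,\infty)$, and there are
$s_n\in[t_n,t_n+1]$ with $D(\Om(s_n))\to0$. Lemma \ref{loj} gives $\Om(s_n)\to S$ in $C^1$.
Equation (\ref{E}) implies $|\frac{d}{dt}\|\Om-S\|_{L^2}^2|\le C\|\Om-S\|_{L^2}^2$. Hence
$\Om(t_n)\to S$ in $L^2$, and in $C^1$ by interpolation.
\end{proof}

\section{Escape and Recurrence}

\begin{proof}[Proof of Theorem \ref{T2}]
By interpolation, $\e_n=\|\Om(t_n)-S\|_{C^1}\to0$. We first show that $\Om_0$ is laminar with
profile $S$. The functions $y_n=x_1\circ X_{t_n}$ are labels, and $|S(y_n)-\Om_0|\le\e_n$.

The $y_n$ are equicontinuous. Indeed, if $|y_n(x)-y_n(x')|\ge\rho$, then on the segment from $x$ to $x'$ the function $S(y_n)$
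oscillates by at least $\min_a\operatorname{osc}_{[a,a+\rho]}S>0$. But this oscillation
is at most $\|\na\Om_0\|_{L^\infty}|x-x'|+2\e_n$. Also, each $y_n-x_1$ has a zero, because $y_n$
is a label. So a subsequence converges uniformly to a function $y$. It is again a label, and $\Om_0=S(y)$.

Let $a\notin Z$, and choose $\rho>0$ with $S'\ne0$ on $[a-2\rho,a+2\rho]$. For large $n$ we have
$|y_n-y|<\rho$. Moreover, the part of $\{\Om(t_n)=S(a)\}$ in the strip $|x_1-a|<\rho$ is a graph
$\Gamma_n$ over $x_2$, on which $\na\Om(t_n)\ne0$. If $y(x)=a$, then $X_{t_n}(x)\in\Gamma_n$.
Conversely, if $X_{t_n}(x)\in\Gamma_n$, then $S(y(x))=S(a)$ and $|y(x)-a|<2\rho$, so $y(x)=a$.
Thus $\{y=a\}=X_{t_n}^{-1}\Gamma_n$ is a loop on which $\na\Om_0\ne0$, and $\Om_0$ is laminar.

By Lemma \ref{loj}, $W(\Om(t_n))\to0$. Since $W$ increases, $W(\Om_0)>0$. Now apply Theorem \ref{T3}(1).
\end{proof}

The recurrence theorem of \cite{Li09a} \cite{Li08} says that the velocity of any smooth
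solution visits an arbitrarily small $L^2$ ball infinitely often. It does not place
that ball at the initial point, and the norm is weaker than that of the phase space.
Recurrence to the initial point in the phase space norm fails on a large set.

\begin{corollary}
If $\Om_0\ne S$ is laminar with profile $S$, then
\[
\liminf_{|t|\to\infty}\|\Om(t)-\Om_0\|_{H^3}\ge\|S-\Om_0\|_{H^3}>0,
\]
and $\|\Om(t)\|_{H^3}\to\infty$ in at least one time direction. As $S$ varies, the smooth data of this kind
are dense among the $L^2$ vorticities of mean zero.
\end{corollary}

\begin{proof}
The first sentence follows from Theorem \ref{T3} and the weak lower semicontinuity of the norm.

For density, it suffices to approximate a function $\omega$ that is constant on each cell of an
$n\times n$ grid and is not a function of $x_1$ alone. Write $\omega=S_0\circ T$. Here $S_0$ is a
step function of $x_1$, and $T$ is a piecewise affine area-preserving bijection taking the cells
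to $n^2$ vertical strips. Approximate $S_0$ in $L^2$ by a nondegenerate shear $S$. Every
area-preserving map of a rectangle is an $L^2$ limit of smooth area-preserving diffeomorphisms $\phi$ equal
to the identity near the boundary \cite{BG03}. Applying this to $T$, we find that $S(\phi_1)$ is laminar
and close to $\omega$. In particular, it is not a shear.
\end{proof}

\begin{corollary}
Let $S$ be a nondegenerate shear, and let $h$ be smooth, $L$-periodic and nonconstant. The solution
with initial vorticity $S(x_1+h(x_2))$ satisfies (\ref{time}), and
$\|\Om(t)\|_{H^3}\to\infty$ both as $t\to+\infty$ and as $t\to-\infty$.
\end{corollary}

\begin{proof}
After a translation, $h$ has mean zero, and then $y=x_1+h(x_2)$ is a label. The angle
$\Theta=\arctan h'(x_2)$ does not depend on $x_1$, and $S$ has mean zero. So $W(\Om_0)=0$.
\end{proof}

\section{Sensitive Dependence on Initial Data}

We now consider arbitrary solutions. Let $\La(t)=\|\na X_t\|_{L^\infty}$, in the operator norm. A
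\emph{parallel flow} is a velocity field that is constant along all lines of some fixed direction.

\begin{theorem}\label{T4}
Let $0\ne\Om_0\in H^3$, with velocity $u_0$.
\begin{enumerate}
\item There is a constant $C$, depending only on $L$, such that for all $R\ge1$,
\[
\big|\{t\in\R:\ \La(t)\le R\}\big|\le C\,\frac{\|\Om_0\|_{L^\infty}}{\|u_0\|_{L^2}^2}\,R^3 .
\]
In particular, $\max_{[T,2T]}\La\ge cT^{1/3}$ for all large $T$, with some $c>0$.
\item If no $L^2$ limit point of $u(t)$ as $t\to+\infty$ is a parallel flow, then
$\La(t)\ge ct$ for all large $t$, with some $c>0$.
\end{enumerate}
\end{theorem}

The rate in (2) is attained by a smooth steady radial vortex of compact support.

The proof needs a bound on winding that is linear in $\La$ and independent of the history of the
flow. We obtain it by the method of holomorphic deformation in \cite{AIPS15}, where the corresponding local estimates
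for planar maps are proved. Identify $\R^2$ with $\mathbb{C}$, and let $\langle\cdot\rangle$ be the mean over $\T$.

We use the following facts on the Beltrami equation. For each periodic H\"older function $\nu$ with
$\|\nu\|_{L^\infty}<1$, the equation $g_{\bar z}=\nu g_z$ has a solution
\begin{equation}
g=z+b\bar z+(\text{periodic function}),\qquad |b|<1,
\label{g}
\end{equation}
which is a diffeomorphism with H\"older derivatives. It is unique up to an additive constant, and
$g_z\ne0$. If $\nu$ depends holomorphically on a parameter in the H\"older norm, then $g_z$ is
holomorphic in the parameter and jointly continuous.

These facts are the measurable Riemann mapping theorem with parameters, together with Schauder
regularity \cite[Chapters 5 and 15]{AIM09}. For the form (\ref{g}), note that a homeomorphic solution
conjugates the lattice translations to conformal automorphisms of $\mathbb{C}$ without fixed points,
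that is, to translations. The \emph{distortion} of $g$ is $\kappa=(1+|\nu|)/(1-|\nu|)$, and the mean of
its Jacobian is $1-|b|^2\le1$.

\begin{lemma}\label{qc}
If $\kappa\le K$, then $g_z$ has a continuous periodic argument $\varphi$ with
$\langle|\varphi|\rangle\le6K$.
\end{lemma}

\begin{proof}
For $\operatorname{Re}\zeta>-1/2$, put
\[
w_\zeta=1+\zeta\,\frac{\kappa-1}{K},\qquad \nu_\zeta=\frac{w_\zeta-1}{w_\zeta+1}\,\frac{\nu}{|\nu|} .
\]
Then $\operatorname{Re}w_\zeta>1/2$, $\nu_0=0$ and $\nu_K=\nu$. Since
$(\kappa-1)\nu/|\nu|=2\nu/(1-|\nu|)$, the function $\nu_\zeta$ is H\"older in $x$ and holomorphic in
$\zeta$. Let $g^\zeta$ be the corresponding solution, and put $H_\zeta=2g^\zeta_z/(w_\zeta+1)$. The Jacobian of $g^\zeta$ is
\[
|g^\zeta_z|^2(1-|\nu_\zeta|^2)=|H_\zeta|^2\operatorname{Re}w_\zeta ,
\]
so $\langle|H_\zeta|^2\rangle\le2$. Since $H_\zeta\ne0$ and $H_0=1$, there is a continuous
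periodic branch of $\log H_\zeta$ that is holomorphic in $\zeta$ and vanishes at $\zeta=0$. As $w_K>0$, the function
$\varphi=\operatorname{Im}\log H_K$ is an argument of $g_z$.

For a measurable set $E\subset\T$, let $P(\zeta)=1-\langle1_E\log H_\zeta\rangle$. Then $P(0)=1$, and
$\operatorname{Re}P\ge0$ because $\log s\le s^2/2$. The hyperbolic distance from $0$ to $K$ in our
half-plane is $\log(1+2K)$. The Schwarz--Pick lemma therefore gives $|P(K)|\le1+2K$, so
$|\langle1_E\varphi\rangle|\le3K$. Now take $E=\{\varphi>0\}$ and $E=\{\varphi<0\}$.
\end{proof}

\begin{lemma}\label{rot}
Let $f$ be an area-preserving $C^2$ diffeomorphism of $\mathbb{C}$, with $f-z$ periodic and
$|\na f|\le\La$. If $\theta$ is a continuous argument of $\pa_1f$ or of $\pa_2f$, then
$\langle|\theta-\theta_*|\rangle\le16\La$ for some constant $\theta_*$.
\end{lemma}

\begin{proof}
The map $f$ has the coefficient $\mu=f_{\bar z}/f_z$ and the distortion $|\na f|^2$. We split this distortion into two equal factors. Let $g$ be the
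solution (\ref{g}) for $\nu=\mu/(1+\sqrt{1-|\mu|^2})$, which is the hyperbolic midpoint of $0$ and $\mu$.
Then $g$ and $\tilde g=g\circ f^{-1}$ both have the form (\ref{g}), and both have distortion at most $\La$. Let
$\varphi$ and $\tilde\varphi$ be their arguments from Lemma \ref{qc}. By the chain rule,
\[
g_z=(\tilde g_z\circ f)\,f_z\,(1+m)\quad\text{with }|m|<1 .
\]
Also $\pa_1f=f_z(1+\mu)$ and $\pa_2f=if_z(1-\mu)$. By continuity,
$\theta-\varphi+\tilde\varphi\circ f$ stays within $\pi$ of a constant $\theta_*$. Since $f$ preserves area,
$\langle|\theta-\theta_*|\rangle\le12\La+\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\theta^j_t$ be the angle of section 3 for $\xi_0=e_j$, and put
$V(t)=\int\Om_0(\theta^1_t+\theta^2_t)\,dx$. Since $\Om_0$ has mean zero, Lemma \ref{rot} gives
\begin{equation}
|V(t)|\le C\|\Om_0\|_{L^\infty}\La(t).
\label{V}
\end{equation}

(1) The function $\dot X_t=u\circ X_t$ has mean zero, and its $L^2$ norm is $\|u_0\|_{L^2}$. By Lemma
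\ref{wind} and the Poincar\'e inequality,
\[
V'=\sum_{j=1}^2\int_{\T}\frac{|\pa_j\dot X_t|^2}{|\pa_jX_t|^2}\,dx
\ge\frac{\|\na\dot X_t\|_{L^2}^2}{\La^2}\ge\frac{c\|u_0\|_{L^2}^2}{\La^2} .
\]
Let $J=\{t:\La(t)\le R\}$. For $t_1<t_2$ in $J$,
\[
c\|u_0\|_{L^2}^2R^{-2}\,|J\cap[t_1,t_2]|\le V(t_2)-V(t_1)\le2C\|\Om_0\|_{L^\infty}R .
\]
This proves (1).

(2) By (\ref{V}), it suffices to show that $\liminf_{t\to+\infty}V'>0$. Suppose instead that
$V'(t_n)\to0$ with $t_n\to+\infty$. For any unit vector $e$ we have $|\det A|\le|A|\,|Ae|$. Hence
\[
\|\det\na u(t_n)\|_{L^1}\le\|\Om_0\|_{L^2}V'(t_n)^{1/2}\to0 .
\]
A subsequence of $u(t_n)$ converges strongly in $L^2$, and weakly in $H^1$, to a field $u^*$. This field is continuous, because the vorticity is bounded.
The determinant has divergence form, so $\det\na u^*=0$.

Pakzad's theorem \cite{Pak04} concerns an $H^1$ map from a disc to $\R^2$ whose gradient is symmetric and
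singular almost everywhere. It says that each point has either a neighborhood, or a chord through it, on which the
map is constant. Apply it to the gradient of the stream function of $u^*$, on discs exhausting $\R^2$. Through every point near which $u^*$
is not constant, we obtain a whole line on which $u^*$ is constant.

If two of these lines cross, then all of them carry the same value. Then $u^*$ is locally constant wherever it differs from
that value, so it is constant. Otherwise all the lines have one direction, and $u^*$ is constant along every line of that
direction. In both cases $u^*$ is a parallel flow, which contradicts the hypothesis.
\end{proof}

The passage from the particle map to the vorticity follows Koch \cite{Koc02} and Alazard and Said
\cite{AS26}. We give the quantitative form that we need.

\begin{theorem}[Sensitive Dependence Theorem]\label{T5}
Let $\ell\ge3$.
\begin{enumerate}
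\item For each nonzero $\Om_0\in H^\ell$ there is a constant $C$ with the following property. For every $\e\in(0,1]$,
there are $\eta$ with $\|\eta\|_{H^\ell}\le\e$ and a time $0\le t\le C\e^{-3/\ell}$ such that
$\|F^t(\Om_0+\eta)-F^t\Om_0\|_{H^\ell}\ge1$.
\item Let $\beta(t)>0$ be $o(t^{\ell/3})$ as $t\to+\infty$. For all $\Om_0$ in a dense $G_\delta$ subset of $H^\ell$,
\[
\limsup_{t\to+\infty}\frac{\|F^t\Om_0\|_{H^\ell}}{\beta(t)}=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that for all $t>0$ and $\e>0$,
\begin{equation}
\sup_{\|\eta\|_{H^\ell}\le\e}\|F^t(\Om_0+\eta)-F^t\Om_0\|_{H^\ell}\ge\e\La(t)^\ell .
\label{koch}
\end{equation}
Let $0<\lambda<\La(t)$. Since $\det\na X_t=1$, there are a small disc $B$ and a unit vector $e$ with
$|(\na X_t)^{-\top}e|\ge\lambda$ on $B$. Take $0\ne\chi\in C_c^\infty(B)$, and put
\[
\eta_N=c_N\,e\cdot\na\big(\chi\sin(Ne\cdot x)\big),\qquad \|\eta_N\|_{H^\ell}=\e .
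\]
As $N\to\infty$, we have $\|\eta_N\|_{H^{-1}}=O(N^{-\ell-1})$. The transported function
$\tilde\eta=\eta_N\circ X_t^{-1}$ stays bounded in $H^\ell$, and
\begin{equation}
\|\tilde\eta\|_{L^2}=(\e+o(1))N^{-\ell},\qquad \|\na\tilde\eta\|_{L^2}\ge(\lambda\e+o(1))N^{1-\ell}.
\label{eta}
\end{equation}

The solutions $\Om^N$ with data $\Om_0+\eta_N$ are bounded in $H^\ell$ on $[0,t]$, uniformly in $N$. The energy estimate
shows that the velocity difference $v=u^N-u$ is $O(N^{-\ell-1})$ in $L^2$. The vorticity difference
$\omega=\Om^N-\Om$ satisfies
\[
\pa_t\omega+u\cdot\na\omega=-v\cdot\na\Om^N .
\]
So $\omega(t)-\tilde\eta$ is $O(N^{-\ell-1})$ in $L^2$ and $O(1)$ in $H^\ell$. By interpolation, it is $o(N^{1-\ell})$ in $H^1$.
Hence (\ref{eta}) holds for $\omega(t)$ as well, and
\[
\|\omega(t)\|_{H^\ell}\ge\frac{\|\na\omega(t)\|_{L^2}^\ell}{\|\omega(t)\|_{L^2}^{\ell-1}}\ge\e\lambda^\ell+o(1).
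\]
This proves (\ref{koch}).

Part (1) follows from (\ref{koch}) and Theorem \ref{T4}(1) with $R=(2/\e)^{1/\ell}$. For (2), consider the open sets
\[
U_n=\{\Om_0:\ \|F^t\Om_0\|_{H^\ell}>n\beta(t)\text{ for some }t>n\}.
\]
Given $\Om_0\ne0$ and $\e>0$, there are arbitrarily large $t$ with $\La(t)\ge ct^{1/3}$. For such a $t$, (\ref{koch}) gives a
point within $\e$ of $\Om_0$ whose image under $F^t$ has norm at least $\e c^\ell t^{\ell/3}/4$. So each $U_n$ is
dense, and Baire's theorem completes the proof.
\end{proof}

\section{Future Directions and Open Problems}

The Melnikov integral of \cite{LL08} \cite{Li08} was to be evaluated along a heteroclinic cycle of
the Euler equation through $\Gamma\cos x_1$. No such cycle exists. This is consistent with the numerical
orbits found there, since a Galerkin truncation does not transport the level curves of the vorticity. Forcing and viscosity
also break that constraint, and Cadiot \cite{Cad26} has recently constructed a transverse homoclinic orbit for the
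forced viscous Kolmogorov flow. In the inviscid problem, our argument does not exclude separatrices at fixed
points with contractible vorticity contours, such as cat's eyes. Whether they exist is open.

Laminar vorticities do not form an open set, since a perturbation can break a critical curve into islands. We do not
know whether the non-returning data of section 5 have wandering neighborhoods. We also do not know whether $H^3$
can be replaced by $C^1$ in Theorem \ref{T2}, and our value of $k$ is surely far from optimal. Finally, we do not claim that the
exponent $1/3$ is sharp. By Theorem \ref{T4}(2), a solution whose deformation is slower than linear must accumulate on
parallel flows, so that is the remaining case in which linear growth is undecided.

\end{document}
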